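\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\dA}{\,dA}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dbar}{\partial_{\overline k}}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[1]

\title[The one-dimensional parabolic Calder\'on problem]
{The Calder\'on problem for the heat equation in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that temperature and heat flux measurements at one end of a rod, over a finite time interval, determine an arbitrary bounded complex potential $q(x,t)$ in the operator $\partial_t-\partial_x^2+q$, together with the motion of the other end. The same measurements determine a smooth conductivity $\gamma(x,t)$. We also show that the initial-to-final map on the line determines a short-range potential. These problems are formally determined, and we assume neither smallness nor analyticity in time. The proofs carry over to the heat operator an annular frequency estimate of Feizmohammadi, which turns the inverse problem into one of Hilbert-valued unique continuation. Null controllability and a Phragm\'en--Lindel\"of argument make this estimate available for lateral boundary data.
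\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$, let $\ell\in C^\infty([0,T];\R)$ satisfy $\ell<1$, and put
$$
D_\ell=\{(x,t):\ell(t)<x<1,\ 0<t<T\}.
$$
Given $q\in L^\infty(D_\ell;\C)$, write $P_q=\partial_t-\partial_x^2+q$ and consider
\begin{equation}\label{ibvp}
\begin{cases}
P_qu=0&\text{in }D_\ell,\\
u(\ell(t),t)=0,\quad u(1,t)=f(t)&\text{for }0<t<T,\\
u(x,0)=0&\text{for }\ell(0)<x<1.
\end{cases}
\end{equation}
This describes a rod that can be heated at its right end, while its left end is out of reach and may move. For $f\in C_c^\infty((0,T])$ there is exactly one solution in $H^{2,1}(D_\ell)$, the space of functions with $u,\partial_xu,\partial_x^2u,\partial_tu\in L^2$. The Dirichlet-to-Neumann (DN) map at the accessible end is
$$
\Lambda_{\ell,q}f=\partial_xu(1,\cdot)\in L^2(0,T).
$$
Our first result says that this map determines both unknowns.

\begin{theorem}\label{thm_potential}
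For $j=1,2$, let $\ell_j\in C^\infty([0,T];\R)$ with $\ell_j<1$, and let $q_j\in L^\infty(D_{\ell_j};\C)$. Then
$$
\Lambda_{\ell_1,q_1}=\Lambda_{\ell_2,q_2}\qquad\implies\qquad \ell_1=\ell_2\quad\text{and}\quad q_1=q_2.
$$
\end{theorem}

The usual problem on a fixed rod is the case $\ell_1=\ell_2=0$. Because $\ell$ is allowed to be unknown, we can also recover the leading coefficient. For a positive $\gamma\in C^\infty([0,1]\times[0,T])$, let $u$ solve
\begin{equation}\label{cond_eq}
\partial_tu-\partial_x(\gamma\,\partial_xu)=0\quad\text{in }(0,1)\times(0,T)
\end{equation}
with $u(0,t)=0$, $u(1,t)=f(t)$ and $u(x,0)=0$. Set $\mathcal N_\gamma f=(\gamma\,\partial_xu)(1,\cdot)$.

\begin{theorem}\label{thm_cond}
Let $\gamma_1,\gamma_2\in C^\infty([0,1]\times[0,T])$ be positive. If $\mathcal N_{\gamma_1}=\mathcal N_{\gamma_2}$, then $\gamma_1=\gamma_2$.
\end{theorem}

The method applies equally to measurements made at two instants. For $q$ bounded on $\R\times(0,T)$, the initial-to-final map $\mathcal U_q:L^2(\R)\to L^2(\R)$ sends $u(\cdot,0)$ to $u(\cdot,T)$, where $P_qu=0$.

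\begin{theorem}\label{thm_line}
Let $q_1,q_2:\R\times(0,T)\to\C$ be measurable, with $|q_j(x,t)|\leq M(1+|x|)^{-1-\epsilon}$ for some $M,\epsilon>0$. If $\mathcal U_{q_1}=\mathcal U_{q_2}$, then $q_1=q_2$.
\end{theorem}

These are parabolic versions of the question raised by Calder\'on \cite{Cal80}, and one space dimension is the critical case for them. In $n$ space dimensions the kernel of either measurement operator is a function of $2n$ variables, and the coefficient is a function of $n+1$. The surplus for $n\geq2$ allows one to send the frequencies of two exponential solutions to infinity while their product stays fixed. For $n=1$ there is no surplus. The product of the free solution $e^{kx+k^2t}$ and the free backward solution $e^{-lx-l^2t}$ determines $k$ and $l$ unless it is constant. In this respect the one-dimensional heat equation resembles the elliptic problem in the plane.

\subsection{Previous literature}

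For $n\geq2$, Isakov \cite{Isa91} proved that products of solutions are dense and applied this to time-dependent potentials. Choulli and Kian \cite{CK18} obtained uniqueness and logarithmic stability from partial lateral data in the same dimensions. Time-dependent leading coefficients were treated by Feizmohammadi \cite{Fei24} under an assumption on the thermal diffusivity. The initial-to-final problem was introduced by Caro and Ruiz \cite{CR24} for the Schr\"odinger equation. Alberola, Aroua and Caro \cite{AAC26} solved it for the heat equation when $n\geq2$ and the potentials decay super-exponentially.

For $n=1$, the classical results restrict the form of the coefficient. If it does not depend on time, separation of variables leads to the Borg--Marchenko theorem; see Pierce \cite{Pie79}. Coefficients depending only on time go back to Jones \cite{Jon62}, and a moving discontinuity of the conductivity was recovered in \cite{GIPST13}. To our knowledge, uniqueness for a general function of $(x,t)$ from the lateral DN map was open, even for smooth real coefficients and with measurements at both ends. Theorem~\ref{thm_potential} can be viewed as a Borg--Marchenko theorem for time-dependent potentials.

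The operator $P_q$ on $\R^2$ also appears in the Lax pair of the KP II equation. Ablowitz, Bar Yaacov and Fokas \cite{ABF83} found a d-bar equation for its complex geometric optics (CGO) solutions. Wickerhauser \cite{Wic87} developed the resulting scattering theory for small potentials, and Grinevich \cite{Gri97} excluded exceptional frequencies for real, exponentially decaying ones. For sufficiently regular potentials in these classes, Theorem~\ref{thm_line} is within reach of that theory; our statement includes large complex potentials with slow decay. The theory does not apply directly to lateral data, because its solutions are normalized globally in time, and \eqref{ibvp} records neither final values nor the response to an initial temperature.

In the planar elliptic problem, Nachman \cite{Nac96} used a d-bar equation at all frequencies for potentials of conductivity type, and Bukhgeim \cite{Buk08} treated general potentials with quadratic phases. Uniqueness for $L^p$ potentials, $p>1$, was recently proved by C\^arstea and Wang \cite{CW26} and, independently, by Feizmohammadi \cite{Fei26}. The second of these papers is the starting point of ours. It uses the d-bar equation only outside a large disk, bounds a primitive of the potential difference pointwise by a norm of solution differences over an annulus of frequencies, and concludes by Hilbert-valued unique continuation. We take this scheme from \cite{Fei26}, along with the similarity argument behind the annular estimate.

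\subsection{Outline of the main ideas}

Write $\varphi_k=kx+k^2t$. For large $k\in\C$, the first potential has solutions $\psi=e^{\varphi_k}(1+o(1))$ that satisfy
\begin{equation}\label{intro_dbar}
\dbar\psi(x,t,k)=\bt(k)\,\psi(x,t,\overline k).
\end{equation}
We do not construct CGO solutions for the second potential, and we do not try to compute $\bt$ from the measurements. Instead, we attach to a solution $u$ of the first equation the solution $u+v$ of the second that produces the same measurements. For lateral data, null controllability shows that $v$ exists on any open time interval, even if $u$ has nonzero initial values. The map $u\mapsto v$ is linear and does not involve $k$. The family $v(x,t,k)$ attached to $\psi$ therefore inherits \eqref{intro_dbar}.

The cost is that the asymptotics of $w=e^{-\varphi_k}v$ are not known in advance. Observability over times of order $1/|k|$ gives only $|w|\leq e^{C|k|}$. On two lines we can do better: for real $k$ we use Gaussian bounds, and for imaginary $k$ we use the spacing of the Dirichlet eigenvalues. A similarity argument compares $w$ with a holomorphic function of $k$, and the Phragm\'en--Lindel\"of principle fills in the four quadrants. This use of the principle is familiar from proofs of the Borg--Marchenko theorem, such as \cite{Ben01}. We then obtain the annular estimate
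\begin{equation}\label{intro_prim}
\Big|\int_x^\infty(q_1-q_2)(y,t)\dd y\Big|
\leq4\Big(\int_{R<|k|<2R}|w(x,t,k)|^2\dA(k)\Big)^{1/2}.
\end{equation}
Since $P_{q_2}v=(q_1-q_2)\psi$, this bounds the source by the family $v$ itself, up to one derivative in divergence form. Unique continuation for the family gives $v=0$ and hence $q_1=q_2$. On the line we continue forward in time, and on an interval we continue inward from the accessible end.

On an interval, this argument needs inputs at both ends, since $\psi$ does not vanish at the left one. To reduce Theorem~\ref{thm_potential} to that case, we first locate the left end from the decay rates of high modes. We then reflect across it, as Isakov \cite{Isa07} did for elliptic equations, and apply the frequency argument at the left end to the odd part of $\psi$. On short time intervals there are no exceptional frequencies, and Liouville's theorem shows that the heat flux through the inaccessible end is determined. By duality, so is the response to an input there.

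\subsection{Organization of the paper}

Section~\ref{sec_prelim} contains the parabolic estimates that we quote and the construction of the CGO solutions. The families $v$ are built in Section~\ref{sec_comparison}, and \eqref{intro_prim} is proved in Section~\ref{sec_primitive}. Section~\ref{sec_ucp} carries out the unique continuation and proves Theorem~\ref{thm_line}. Section~\ref{sec_end} deals with the inaccessible end. Theorems~\ref{thm_potential} and~\ref{thm_cond} follow in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_prelim}

We write $z=(x,t)$, $k=a+\ii b$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $u(t)=u(\cdot,t)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in the space variable, and $dA$ is area measure in $k$. Time intervals have length at most $T$. Constants $C$ may depend on $T$, on bounds for the coefficients and on the intervals involved, but never on $k$.

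\subsection{Parabolic estimates}

For the standard linear theory we refer to \cite{LSU68,LM72}. Let $q$ be bounded and let $J$ be a bounded interval or $\R$. The problem $P_qu=F\in L^2$ on $J$, with zero initial and Dirichlet data, has a unique solution in $H^{2,1}$, which depends continuously on $F$. Let $G$ be the heat kernel of $\R$, extended by zero to $t\leq0$. Duhamel's series shows that the evolution operator $S_q(t,s)$ has a kernel satisfying
\begin{equation}\label{gauss}
|S_q(x,t;y,s)|\leq C\,G(x-y,t-s).
\end{equation}
We recall that
\begin{equation}\label{laplace}
\int_0^\infty e^{-a^2t}G(x,t)\dd t=\frac{e^{-|a||x|}}{2|a|},\qquad a\in\R\setminus\{0\}.
\end{equation}
If $u\in L^2_\loc$ and $P_qu\in L^4_\loc$, then $u$ and $\partial_xu$ are continuous. With $Q_r=(x-r,x+r)\times(t-r^2,t)$ and $r\leq1$, interior $L^4$ regularity and scaling give
\begin{equation}\label{interior}
|u(z)|+r|\partial_xu(z)|\leq C\big(r^{-3/2}\|u\|_{L^2(Q_r)}+r^{5/4}\|P_qu\|_{L^4(Q_r)}\big).
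\end{equation}

The next Carleman estimate is due to Fursikov and Imanuvilov \cite{FI96} when $F_1=0$, and to Imanuvilov and Yamamoto \cite{IY03} in general. For the dependence on the length of the time interval, see \cite[Section~2]{FG06}.

\begin{lemma}\label{lem_carleman}
Let $J_0\Subset J$ be nonempty bounded open intervals. There are a positive function $\eta\in C^2(\overline J)$ and constants $C,s_*>0$ with the following property. Let $I=(t_0,t_0+h)$ with $h\leq T$, let $\theta(t)=(t-t_0)^{-1}(t_0+h-t)^{-1}$, and let $s\geq s_*h$. If $u\in L^2(I;H^1_0(J))\cap C(\overline I;L^2(J))$ and $P_0u=F_0+\partial_xF_1$ with $F_0,F_1\in L^2(J\times I)$, then
$$
\int_{J\times I}e^{-2s\theta\eta}(s\theta)^3|u|^2
\leq C\int_{J\times I}e^{-2s\theta\eta}\big(|F_0|^2+(s\theta)^2|F_1|^2+1_{J_0}(s\theta)^3|u|^2\big).
$$
\end{lemma}

Take $F_0=P_qu-qu$, $F_1=0$, and let $s$ be a large fixed multiple of $h$. Then $s\theta\geq4s/h^2$ is large enough to absorb the potential, and $s\theta\leq C/h$ on the middle half of $I$. Together with the energy inequality, this gives the observability estimate
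\begin{equation}\label{observ}
\|u(t_0+h)\|\leq e^{C/h}\big(\|P_qu\|_{L^2(J\times I)}+\|u\|_{L^2(J_0\times I)}\big),
\end{equation}
with $C$ independent of $h$. The same estimate for the transposed operator yields \emph{null controllability} \cite{FI96,FG06}: for each initial value in $L^2(J)$, there is a source in $L^2(J_0\times I)$ for which the solution of the Dirichlet problem vanishes at time $t_0+h$.

Finally, let $H$ be $-\partial_x^2$ on a bounded interval with Dirichlet conditions. Given $\lambda\in\R$ and $\nu>0$, let $\Pi_+$ and $\Pi_-$ be its spectral projections for $[\lambda+\nu,\infty)$ and $(-\infty,\lambda-\nu]$. Suppose that $\partial_t\phi+(H-\lambda)\phi=F$ on $[s_0,s_1]$. Integrating $\Pi_+\phi$ forward and $\Pi_-\phi$ backward, we find
\begin{multline}\label{dichotomy}
\|(\Pi_++\Pi_-)\phi(t)\|\leq e^{-\nu(t-s_0)}\|\Pi_+\phi(s_0)\|+e^{-\nu(s_1-t)}\|\Pi_-\phi(s_1)\|\\
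+\int_{s_0}^{s_1}e^{-\nu|t-s|}\|F(s)\|\dd s.
\end{multline}

\subsection{The Faddeev Green function of the heat operator}

The constructions in the rest of this section originate in \cite{ABF83,Wic87}. We give proofs because we need particular bounds for rough potentials. Set
$$
\varphi_k(z)=kx+k^2t,\qquad e_k(z)=e^{\varphi_{\overline k}(z)-\varphi_k(z)}=e^{-2\ii b(x+2at)},
$$
and
\begin{equation}\label{Gk}
G_k=G-\frac{\sgn b}{2\pi\ii}\int_{\overline k}^{k}e^{\varphi_\zeta}\dd\zeta,\qquad g_k=e^{-\varphi_k}G_k.
\end{equation}
Then $P_0G_k=\delta$, so $g_k$ is a fundamental solution of $P_0-2k\partial_x$. Note that $G_k=G$ for real $k$. Also $G_{\overline k}=G_k$, that is, $g_k=e_kg_{\overline k}$.

\begin{lemma}\label{lem_green}
For $t\neq0$ and $k\in\C$,
\begin{equation}\label{gpoint}
|g_k(x,t)|\leq C\min\big(|t|^{-1/2},\,|x+2kt|^{-1}\big).
\end{equation}
If $I$ is an interval of length $h\leq T$, then
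\begin{equation}\label{gint}
\sup_x\int_I|g_k(x,t)|\dd t\leq Ch^{1/8}\langle k\rangle^{-3/4}.
\end{equation}
The function $k\mapsto g_k(z)$ is continuous. It is smooth off the real axis, where its first derivatives are bounded uniformly in $(z,k)$ and
\begin{equation}\label{gder}
\dbar g_k=\frac{\sgn b}{2\pi\ii}\,e_k.
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ we have $2\pi G=\int_\R e^{\varphi_{a+\ii\beta}}\dd\beta$. Hence
\begin{equation}\label{gfourier}
g_k(x,t)=\frac{\sgn t}{2\pi}\int_{\{(\beta^2-b^2)t>0\}}e^{\ii(\beta-b)(x+2at)}\,e^{-(\beta^2-b^2)t}\dd\beta.
\end{equation}
The quantity $|\beta^2-b^2|$ dominates both $(|\beta|-|b|)^2$ and $|b|\,\big||\beta|-|b|\big|$. This gives the bounds $C|t|^{-1/2}$ and $C|bt|^{-1}$. The amplitude $e^{-(\beta^2-b^2)t}$, extended by zero outside the domain of integration, has total variation at most $4$. This gives the bound $C|x+2at|^{-1}$, and \eqref{gpoint} follows.

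For $|k|\leq1$, \eqref{gint} follows from the bound $C|t|^{-1/2}$. For $|k|\geq1$, put $t_*=-\operatorname{Re}(x/2k)$. Then $|x+2kt|\geq2|k||t-t_*|$, so
$$
|g_k|\leq C|t|^{-1/8}|x+2kt|^{-3/4}\leq C|k|^{-3/4}\big(|t|^{-7/8}+|t-t_*|^{-7/8}\big),
$$
which proves \eqref{gint}. Differentiating \eqref{Gk} gives \eqref{gder} and
$$
\partial_kg_k=-(x+2kt)g_k-\frac{\sgn b}{2\pi\ii}.
$$
The last expression is bounded by \eqref{gpoint}.
\end{proof}

\subsection{Complex geometric optics and the d-bar equation}

In this subsection $I$ is an interval of length $h\leq T$, and $V$ is a measurable function on $\R^2$ with
\begin{equation}\label{Vclass}
|V(x,t)|\leq M\langle x\rangle^{-1-\epsilon}\,1_I(t).
\end{equation}
Constants depend only on $M$, $\epsilon$ and $T$. By \eqref{gint}, the operator $\mathcal T_k\mu=g_k*(V\mu)$ on bounded functions satisfies
\begin{equation}\label{Tk}
\|\mathcal T_k\|_{L^\infty\to L^\infty}\leq Ch^{1/8}\langle k\rangle^{-3/4}.
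\end{equation}
Let $O=\{|k|>k_0\}$, with $k_0$ so large that the right hand side is at most $1/2$ on $O$. If $h$ is sufficiently small, we may take $O=\C$ instead. For $k\in O$ define
$$
\mu(\cdot,k)=(1+\mathcal T_k)^{-1}1,\qquad \psi=e^{\varphi_k}\mu,\qquad
\bt(k)=-\frac{\sgn b}{2\pi\ii}\int_{\R^2}\overline{e_k}\,V\mu\dd z.
$$
Then $P_V\psi=0$ in $\R^2$, so $\psi(\cdot,k)\in H^{2,1}_\loc$. The function $\bt$ is bounded, and
\begin{equation}\label{mubound}
|\mu|\leq2,\qquad|\mu-1|\leq C\langle k\rangle^{-3/4}.
\end{equation}
By \eqref{interior}, $\partial_x\mu$ is bounded uniformly in $z$ when $k$ stays in a bounded set.

\begin{lemma}\label{lem_dbar}
For each $z$, the function $\mu(z,\cdot)$ is continuous on $O$. It is $C^1$ off the real axis, where its first derivatives are bounded uniformly in $(z,k)$ and
\begin{equation}\label{dbar}
\dbar\psi(z,k)=\bt(k)\,\psi(z,\overline k).
\end{equation}
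\end{lemma}

\begin{proof}
Each term $\mathcal T_k^n1$ of the Neumann series is an iterated integral. By Lemma~\ref{lem_green} and dominated convergence, it is continuous in $k$ and can be differentiated under the integral sign off the real axis. Its first derivatives are bounded by $Cn2^{-n}\|V\|_{L^1}$. Summing in $n$ proves the regularity statement.

Differentiating $\mu=1-g_k*(V\mu)$ and using \eqref{gder}, we get $(1+\mathcal T_k)\dbar\mu=\bt(k)e_k$. The relation $g_k=e_kg_{\overline k}$ gives $(1+\mathcal T_k)\big(e_k\mu(\cdot,\overline k)\big)=e_k$. Thus $\dbar\mu=\bt(k)e_k\mu(\cdot,\overline k)$, which is \eqref{dbar}.
\end{proof}

The coefficient $\bt$ need not decay near the real axis, so the $L^p$ bounds after inversion that are used in \cite{Fei26} are not available. We measure it with the Kato-type norm
$$
[c]=\sup_{k_*\in\C}\int_\C\frac{|c(k)|}{|k-k_*|}\dA(k).
$$

\begin{lemma}\label{lem_kato}
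We have $[\bt\,1_{\{|k|>R\}}]\to0$ as $R\to\infty$. If $h$ is so small that $O=\C$, then $[\bt]\leq Ch^{1/2}$.
\end{lemma}

\begin{proof}
Put $\widehat F(\zeta)=\int e^{\ii\zeta\cdot z}F\dd z$ and $V_{z'}(z)=V(z)V(z-z')$, and define
$$
\Theta(\zeta)=|\widehat V(\zeta)|+\int_{\{|t'|\leq h\}}|t'|^{-1/2}\,|\widehat{V_{z'}}(\zeta)|\dd z',\qquad\zeta\in\R^2.
$$
Inserting $\mu=1-\mathcal T_k1+\mathcal T_k^2\mu$ in the definition of $\bt$, and using \eqref{gpoint} and \eqref{Tk}, we obtain
\begin{equation}\label{tbound}
|\bt(k)|\leq C\,\Theta(2b,4ab)+Ch\langle k\rangle^{-3/2}.
\end{equation}
At least one of $|x|$ and $|x-x'|$ is at least $|x'|/2$, so
$$
\|V_{z'}\|_{L^1}+\|V_{z'}\|_{L^2}\leq Ch^{1/2}\langle x'\rangle^{-1-\epsilon}.
$$
By Plancherel's theorem and Minkowski's inequality, $\|\Theta\|_{L^2}+\|\Theta\|_{L^\infty}\leq Ch^{1/2}$. The map $(a,b)\mapsto(2b,4ab)$ is injective for $b\neq0$, with Jacobian of modulus $8|b|$. Therefore the first term in \eqref{tbound} has norm at most $Ch^{1/2}$ in both $L^2(|b|\dA)$ and $L^4(|b|\dA)$.

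We claim that
\begin{equation}\label{katoholder}
[c]\leq C\big(\|c\|_{L^2(|b|\dA)}+\|c\|_{L^4(|b|\dA)}\big).
\end{equation}
Let $b_*=\operatorname{Im}k_*$ and $E=\{b:|b|\geq1,\ |b-b_*|\geq1\}$. Integrating first in $a$,
\begin{align*}
\int_{\{b\in E\}}\frac{dA}{|b|\,|k-k_*|^2}&=\pi\int_E\frac{db}{|b|\,|b-b_*|}\leq C,\\
\int_{\{b\notin E\}}\frac{dA}{|b|^{1/3}|k-k_*|^{4/3}}&=C\int_{\R\setminus E}\frac{db}{|b|^{1/3}|b-b_*|^{1/3}}\leq C.
\end{align*}
Both inequalities follow from Cauchy--Schwarz, since $\R\setminus E$ has measure at most $4$. H\"older's inequality on the two regions gives \eqref{katoholder}.

For the second term in \eqref{tbound}, we use $[c]\leq C(\|c\|_{L^{3/2}}+\|c\|_{L^3})$. This proves the bound for $[\bt]$. The same estimates restricted to $|k|>R$, with dominated convergence, prove the first assertion.
\end{proof}

\section{Comparison families and their complex-frequency equation}\label{sec_comparison}

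\subsection{The comparison operator on an interval}

Let $q_1,q_2$ be bounded on $(0,1)\times(0,T)$. For $f=(f_0,f_1)\in C_c^\infty((0,T])^2$, let $u_j^f$ solve $P_{q_j}u=0$ with zero initial value, $u(0,\cdot)=f_0$ and $u(1,\cdot)=f_1$. We consider two hypotheses:
\begin{align}
\partial_xu_1^f(1,\cdot)&=\partial_xu_2^f(1,\cdot)\quad\text{whenever }f_0=0,\tag{H1}\label{H1}\\
\partial_xu_1^f(1,\cdot)&=\partial_xu_2^f(1,\cdot)\quad\text{for all }f.\tag{H2}\label{H2}
\end{align}
Let $I=(t_0,t_1)\subset(0,T)$. When working under \eqref{H2}, let $\mathcal S(I)$ be the space of $u\in H^{2,1}((0,1)\times I)$ with $P_{q_1}u=0$. When working under \eqref{H1}, we require in addition that $u(0,\cdot)=0$.

Let $\mathcal V(I)$ consist of the functions $v$ that belong to $H^{2,1}((0,1)\times I')$ for all $I'\Subset I$ and satisfy
$$
v(0,\cdot)=v(1,\cdot)=\partial_xv(1,\cdot)=0.
$$
We extend such a $v$ by zero to $x>1$, and as an odd function to $x<0$. The result is in $H^{2,1}_\loc(\R\times I)$. For local estimates on $v$, we extend $q_2$ by zero to $x>1$ and as an even function to $x<0$. Whenever \eqref{observ} is applied to $v$, we take $J=(0,2)$ and $J_0=(5/4,7/4)$, so that the observation term vanishes.

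\begin{lemma}\label{lem_transfer}
Assume \eqref{H1} or \eqref{H2}. For each $u\in\mathcal S(I)$ there is a unique $v=\mathcal Cu\in\mathcal V(I)$ with
\begin{equation}\label{veq}
P_{q_2}v=(q_1-q_2)u\quad\text{in }(0,1)\times I.
\end{equation}
The map $\mathcal C$ is linear. For $I'\Subset I$ and $z\in[0,1]\times I'$,
\begin{align}
\|v\|_{H^{2,1}((0,1)\times I')}&\leq C\|u\|_{L^2((0,1)\times I)},\label{CL2}\\
|v(z)|+|\partial_xv(z)|&\leq C\|u\|_{L^4((0,1)\times I)}.\label{CL4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{observ}, any solution satisfies $\|v(t)\|\leq C\|u\|_{L^2((0,1)\times I)}$, locally uniformly for $t\in I$. This gives uniqueness, and hence linearity. It gives \eqref{CL2} after a cutoff in time, and \eqref{CL4} by \eqref{interior}.

To prove existence, fix a small $\delta>0$. Extend $q_1$ and $u(t_0)$ by zero to $J=(0,2)$. Null controllability provides a function $\phi$ with zero Dirichlet data on $\partial J$ such that $\phi(t_0)=u(t_0)$, $P_{q_1}\phi=0$ for $x\notin J_0$, and $\phi=0$ for $t\geq t_0+\delta$. On $0<x<1$, put $\widetilde u=u-\phi$ for $t\in I$ and $\widetilde u=0$ for $t\leq t_0$. This is a finite energy solution of $P_{q_1}\widetilde u=0$ on $(0,1)\times(0,t_1)$ with zero initial value. Under \eqref{H1} it vanishes at $x=0$.

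The $L^2$ norm of such a solution is bounded by the $L^2(0,t_1)$ norms of its two boundary values, as one sees by pairing it with $H^{2,1}$ solutions of the transposed problem. We may therefore approximate $\widetilde u$ in $L^2((0,1)\times(0,t_1))$ by solutions $u_1^f$, with $f_0=0$ under \eqref{H1}. The differences $v^f=u_2^f-u_1^f$ have zero initial and Dirichlet data and satisfy
$$
P_{q_2}v^f=(q_1-q_2)u_1^f,\qquad\partial_xv^f(1,\cdot)=0.
$$
They converge in $H^{2,1}$, and the limit solves our problem for $t>t_0+\delta$. By uniqueness, the limits for different $\delta$ agree where both are solutions, so they define $v$ on $I$.
\end{proof}

\subsection{Growth in the complex frequency}

\begin{lemma}\label{lem_growth}
Let $I'\Subset I$. For all sufficiently large $|k|$, every $v\in\mathcal V(I)$ with $|P_{q_2}v|\leq|e^{\varphi_k}|$ on $(0,1)\times I$ satisfies
$$
|e^{-\varphi_k}|\big(|v|+|k|^{-1}|\partial_xv|\big)\leq
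\begin{cases}
e^{C|k|}&\text{for }k\in\C,\\
C|k|^{-1}&\text{for }k\in\R,\\
C|k|^{-1/2}&\text{for }k\in\ii\R
\end{cases}
$$
on $[0,1]\times I'$.
\end{lemma}

\begin{proof}
Choose intervals $I'\Subset I''\Subset(s_0,s_1)\Subset I$. We will show that
\begin{align}
\|e^{-k^2t}v(t)\|&\leq e^{C_1|k|},&&t\in[s_0,s_1],\quad k\in\C,\label{crude}\\
|e^{-\varphi_k(z)}v(z)|&\leq C|k|^{-1},&&z\in[0,1]\times I'',\quad k\in\R,\label{realk}\\
\|e^{-k^2t}v(t)\|&\leq C|k|^{-1},&&t\in I'',\quad k\in\ii\R.\label{imagk}
\end{align}
The lemma then follows from \eqref{interior} with $r=1/|k|$. Indeed, $|e^{\varphi_k(|x|,t)}|$ varies by a bounded factor on $Q_r$, so the source term contributes at most $C|k|^{-2}|e^{\varphi_k}|$. The term $r^{-3/2}\|v\|_{L^2(Q_r)}$ is bounded both by $C\sup_{Q_r}|v|$ and by $C|k|^{1/2}\sup_{t-r^2\leq s\leq t}\|v(s)\|$.

Estimate \eqref{crude} is \eqref{observ} on the interval $(t-1/|k|,t)$, where $|P_{q_2}v|\leq e^{2|k|}|e^{k^2t}|$.

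For real $k$, we apply Duhamel's formula on $(0,1)$ from time $s_0$. By \eqref{gauss}, \eqref{crude} and \eqref{laplace}, for $t\in I''$,
$$
|v(x,t)|\leq Ce^{C_1|k|+k^2s_0}+Ce^{k^2t}\int_0^1\frac{e^{-|k||x-y|+ky}}{2|k|}\dd y.
$$
Since $t-s_0$ is bounded below, both terms are at most $C|k|^{-1}e^{\varphi_k(z)}$. This proves \eqref{realk}.

Now let $k=\ii b$, where we may assume $b>0$. The function $\phi=e^{b^2t}v$ solves
$$
\partial_t\phi+(H-b^2)\phi=F\quad\text{on }J=(0,2),\qquad\|F(t)\|\leq C(1+\|\phi(t)\|).
$$
Put $d(t)=\min(t-s_0,s_1-t)$, and fix an integer $N$ such that $Nd\geq2C_1+2$ on $I''$. Let $\Pi_\pm$ correspond to $\lambda=b^2$ and $\nu=Nb$, and let $\Pi_0=1-\Pi_+-\Pi_-$.

The range of $\Pi_0$ is spanned by functions $\sin(m\pi x/2)$ with $|m\pi/2-b|<N$. Choose an integer $m_0$ with $|m_0\pi/2-b|\leq1$. Then
$$
\Pi_0\phi=e^{\ii m_0\pi x/2}p_++e^{-\ii m_0\pi x/2}p_-,
$$
where $p_\pm$ lie in the span of $\{e^{\ii j\pi x/2}:|j|\leq N+1\}$. On this fixed finite-dimensional space, the norms of $L^2(1,2)$ and $C^1([0,2])$ are equivalent. Integration by parts bounds the cross term in $\|\Pi_0\phi\|^2_{L^2(1,2)}$ by $C_Nb^{-1}\|p_+\|\|p_-\|$. Hence, for large $b$,
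$$
\|\Pi_0\phi\|\leq C_N\|\Pi_0\phi\|_{L^2(1,2)}\leq C_N\|(\Pi_++\Pi_-)\phi\|,
$$
where the last step uses $\phi=0$ on $(1,2)$. Combining this with \eqref{dichotomy} and \eqref{crude}, we get
$$
\|\phi(t)\|\leq C_N\Big(e^{C_1b-Nb\,d(t)}+\int_{s_0}^{s_1}e^{-Nb|t-s|}(1+\|\phi(s)\|)\dd s\Big).
$$

Let $\omega(t)=b^{-1}+e^{C_1b-Nb\,d(t)/2}$. Since $d$ is $1$-Lipschitz,
$$
\int_{s_0}^{s_1}e^{-Nb|t-s|}\omega(s)\dd s\leq\frac4{Nb}\,\omega(t).
$$
The finite number $Z=\sup_{[s_0,s_1]}\|\phi\|/\omega$ therefore satisfies $Z\leq C_N+C_NZ/b$. It is bounded for large $b$. On $I''$ we have $\omega\leq b^{-1}+e^{-b}$, and \eqref{imagk} follows.
\end{proof}

We say that a function $w(k)$ has \emph{admissible growth} if there is $C$ such that, for large $|k|$,
\begin{equation}\label{admissible}
|w(k)|\leq e^{C|k|}\ \text{ on }\C,\qquad|w(k)|\leq C|k|\ \text{ on }\ii\R,\qquad|w(k)|\leq C\ \text{ on }\R.
\end{equation}

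\subsection{The comparison family}\label{sub_family}

We now treat two cases together. In the \emph{interval case}, $q_1,q_2$ satisfy \eqref{H2} and $\Omega=(0,\infty)$. In the \emph{line case}, they satisfy the hypotheses of Theorem~\ref{thm_line} and $\Omega=\R$. In both cases we extend the potentials by zero to $\R^2$, and we let $\psi$, $\mu$, $\bt$ and $k_0$ be associated with $V=q_1$.

\begin{proposition}\label{prop_family}
In either case there are functions $v(\cdot,k)$ on $\Omega\times(0,T)$, $|k|>k_0$, with the following properties, where $w=e^{-\varphi_k}v$.
\begin{enumerate}
\item[(i)] We have $P_{q_2}v=(q_1-q_2)\psi$, or equivalently
\begin{equation}\label{weq}
(P_{q_2}-2k\partial_x)w=(q_1-q_2)\mu.
\end{equation}
In the interval case, $v(\cdot,k)\in\mathcal V((0,T))$. In the line case, $w(\cdot,k)$ belongs to $H^{2,1}(\R\times(0,T))$ and vanishes at $t=0$. The corresponding norms are bounded on bounded sets of $k$.
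\item[(ii)] For each $z$, the function $w(z,\cdot)$ is locally Lipschitz, has admissible growth, and satisfies
\begin{equation}\label{wdbar}
\dbar w(z,k)=\bt(k)\,e_k(z)\,w(z,\overline k)\quad\text{for almost every }k.
\end{equation}
\item[(iii)] For each $I'\Subset(0,T)$ there is a bounded function $\rho$, with $\rho(x)\to0$ as $x\to+\infty$, such that $|a\,w(x,t,a)|\leq\rho(x)$ on $\Omega\times I'$ for all large real $a>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the interval case, set $v(\cdot,k)=\mathcal C\psi(\cdot,k)$. Then (i) follows from Lemma~\ref{lem_transfer}. By Lemma~\ref{lem_dbar}, the map $k\mapsto\psi(\cdot,k)\in L^4((0,1)\times(0,T))$ is locally Lipschitz. By dominated convergence, its difference quotients at nonreal $k$ converge in $L^4$. Since $u\mapsto(\mathcal Cu)(z)$ is linear and continuous for this norm by \eqref{CL4}, the function $v(z,\cdot)$ is locally Lipschitz and satisfies \eqref{dbar}. This is \eqref{wdbar}. Admissible growth and (iii) follow from Lemma~\ref{lem_growth}, because $|P_{q_2}v|\leq C|e^{\varphi_k}|$ and $v=0$ for $x>1$.

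In the line case, set
\begin{equation}\label{vline}
v(t)=\int_0^tS_{q_2}(t,s)\big((q_1-q_2)\psi\big)(s)\dd s.
\end{equation}
By \eqref{gauss}, $w(\cdot,k)$ is bounded. It is the solution of \eqref{weq} with zero initial value, and the source is in $L^2$, so (i) holds. The kernel in \eqref{vline} does not depend on $k$, and differentiation under the integral gives \eqref{wdbar} and the Lipschitz property. For $a\geq1$, \eqref{gauss} and \eqref{laplace} give
$$
|a\,w(x,t,a)|\leq C\int_\R\min\big(1,e^{-2(x-y)}\big)\langle y\rangle^{-1-\epsilon}\dd y,
$$
which proves (iii).

It remains to bound $w$ for large complex $k$. By \eqref{gauss}, the evolution operators act on functions of exponential growth, and solutions in this class are unique. Thus $\psi(t)=S_{q_1}(t,0)\psi(0)$ and $(\psi+v)(t)=S_{q_2}(t,0)\psi(0)$. The two kernels agree at $t=T$, so $w(T)=0$. Let $F=(q_1-q_2)\mu-q_2w$, and take Fourier transforms in $x$ in the equation $(P_0-2k\partial_x)w=F$. With $p=\xi^2-2\ii k\xi$, we obtain
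$$
\mathcal F_xw(\xi,t)=\int_0^te^{-p(t-s)}\mathcal F_xF(\xi,s)\dd s=-\int_t^Te^{-p(t-s)}\mathcal F_xF(\xi,s)\dd s.
$$
Use the first expression where $\operatorname{Re}p>0$ and the second where $\operatorname{Re}p<0$. By \eqref{gfourier} with $\xi=\beta-b$, this says that $w=g_k*F$. Hence \eqref{gint} yields
$$
\|w\|_{L^\infty}\leq C\langle k\rangle^{-3/4}(1+\|w\|_{L^\infty}),
$$
and $w$ is bounded uniformly for large $|k|$.
\end{proof}

\section{The primitive estimate}\label{sec_primitive}

We keep the setting of Section~\ref{sub_family}. Using Lemma~\ref{lem_kato}, fix $R>k_0$ with $[\bt\,1_{\{|k|>R\}}]\leq\pi/8$. Put
$$
\mathcal K=\{R<|k|<2R\},\qquad\mathcal H=L^2(\mathcal K),\qquad W(x,t)=\int_x^\infty(q_1-q_2)(y,t)\dd y.
$$
The purpose of this section is the following parabolic counterpart of \cite[Proposition~4.1]{Fei26}.

\begin{proposition}\label{prop_primitive}
In both the interval case and the line case,
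\begin{equation}\label{primitive}
|W(z)|\leq4\,\|w(z,\cdot)\|_{\mathcal H}\quad\text{for almost every }z\in\Omega\times(0,T).
\end{equation}
\end{proposition}

The proof rests on a lemma in the frequency variable. Part (a) is the annular estimate of \cite{Fei26}, with a Kato-type coefficient and a weaker growth assumption. Part (b) will be used in Section~\ref{sec_end}.

\begin{lemma}\label{lem_frequency}
Let $O$ be $\{|k|>R\}$ or $\C$. Let $c\geq0$ be bounded with $[c\,1_O]\leq\pi/8$. Suppose that $w$ is locally Lipschitz on $O$, has admissible growth, and satisfies
$$
|\dbar w(k)|\leq c(k)\,|w(\overline k)|\quad\text{almost everywhere.}
$$
\begin{enumerate}
\item[(a)] If $O=\{|k|>R\}$ and $w(a)\to0$ as $a\to+\infty$, then
$$
\limsup_{|k|\to\infty}|k\,w(k)|\leq2\,\|w\|_{L^2(\mathcal K)}.
$$
\item[(b)] If $O=\C$ and $w(0)=0$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\mathbf w(k)=(w(k),\overline{w(\overline k)})^{\mathsf T}$ satisfies $|\dbar\mathbf w|\leq(c(k)+c(\overline k))|\mathbf w|$. Define the matrix $B=(\dbar\mathbf w)\mathbf w^*/|\mathbf w|^2$ at points of $O$ where $\mathbf w\neq0$, and set $B=0$ elsewhere. Then $\dbar\mathbf w=B\mathbf w$ on $O$, the matrix $B$ is bounded, and $[B]\leq\pi/4$. The equation
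$$
E(k)=\mathrm{Id}+\frac1\pi\int_\C\frac{B(k')E(k')}{k-k'}\dA(k')
$$
is solved by contraction in $L^\infty$, and $|E-\mathrm{Id}|\leq1/3$. Since $\dbar E=BE$ is bounded, $E\in W^{1,p}_\loc$ for every finite $p$. It follows that $\mathbf h=E^{-1}\mathbf w$ is holomorphic on $O$, with
\begin{equation}\label{similar}
\tfrac23|\mathbf h|\leq|\mathbf w|\leq\tfrac43|\mathbf h|.
\end{equation}

Outside a large disk, $\mathbf h/k$ has exponential type and is bounded on both axes, by \eqref{admissible}. The Phragm\'en--Lindel\"of principle in each quadrant shows that it is bounded. So $\mathbf h$ has at most a simple pole at infinity. Since $\mathbf h$ is bounded along the real axis, there is no pole.

In case (b), $\mathbf h$ is constant by Liouville's theorem, and it vanishes at the origin. In case (a), $\mathbf h=\sum_{m\geq1}\mathbf h_mk^{-m}$. The terms of this series are orthogonal on circles, so
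$$
2\pi\log2\,|\mathbf h_1|^2\leq\|\mathbf h\|^2_{L^2(\mathcal K)}\leq\tfrac92\|w\|^2_{L^2(\mathcal K)}.
$$
By \eqref{similar}, $\limsup|kw|\leq\frac43|\mathbf h_1|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_primitive}]
By Proposition~\ref{prop_family}, Lemma~\ref{lem_frequency}(a) applies to $w(z,\cdot)$ with $c=|\bt|$. Thus, for every $z$,
\begin{equation}\label{limsup}
\limsup_{a\to+\infty}|a\,w(z,a)|\leq2\|w(z,\cdot)\|_{\mathcal H}.
\end{equation}
Fix $I'\Subset(0,T)$. By Proposition~\ref{prop_family}(iii), there is a sequence $a_m\to+\infty$ along which $a_mw(\cdot,a_m)$ has a weak-$*$ limit $w_\infty$ in $L^\infty(\Omega\times I')$, with $|w_\infty|\leq\rho(x)$. Moreover, $w(\cdot,a_m)\to0$ and $\mu(\cdot,a_m)\to1$ uniformly. Passing to the limit in \eqref{weq} gives $-2\partial_xw_\infty=q_1-q_2$. Hence $2w_\infty-W$ does not depend on $x$. It tends to zero as $x\to+\infty$, so $W=2w_\infty$.

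Weak limits preserve pointwise bounds. Therefore $|w_\infty|\leq\sup_{m\geq n}|a_mw(\cdot,a_m)|$ almost everywhere, for each $n$. Letting $n\to\infty$ and using \eqref{limsup} proves \eqref{primitive}.
\end{proof}

\section{Hilbert-valued unique continuation}\label{sec_ucp}

Since $q_1-q_2=-\partial_xW$, the source in the equation for the comparison family can be written as
\begin{equation}\label{divform}
(q_1-q_2)\psi=W\partial_x\psi-\partial_x(W\psi),
\end{equation}
and likewise with $\mu$ in place of $\psi$. Estimate \eqref{primitive} now gives a homogeneous differential inequality for an $\mathcal H$-valued function. We treat it by integrating scalar $L^2$ estimates over $\mathcal K$.

\begin{proposition}\label{prop_twoinputs}
If $q_1,q_2\in L^\infty((0,1)\times(0,T))$ satisfy \eqref{H2}, then $q_1=q_2$.
\end{proposition}

\begin{proof}
Let $I\Subset(0,T)$, $J=(0,2)$ and $J_0=(5/4,7/4)$. For $k\in\mathcal K$, the function $v(\cdot,k)$ vanishes on $\partial J$ and on $J_0$. By \eqref{divform}, it solves $P_0v=F_0+\partial_xF_1$ with
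$$
F_0=W\partial_x\psi-q_2v,\qquad F_1=-W\psi.
$$
The functions $\psi$, $\partial_x\psi$ and $e^{-\varphi_k}$ are bounded on $J\times I\times\mathcal K$. Hence \eqref{primitive} gives
$$
\|F_0(z,\cdot)\|_{\mathcal H}+\|F_1(z,\cdot)\|_{\mathcal H}\leq C\|v(z,\cdot)\|_{\mathcal H}
$$
almost everywhere. Applying Lemma~\ref{lem_carleman} for each $k$ and integrating over $\mathcal K$, we get
$$
\int_{J\times I}e^{-2s\theta\eta}(s\theta)^3\|v\|_{\mathcal H}^2\dd z
\leq C\int_{J\times I}e^{-2s\theta\eta}\big(1+(s\theta)^2\big)\|v\|_{\mathcal H}^2\dd z.
$$
Both sides are finite, and $\theta\geq4/T^2$. Taking $s$ large shows that $\|v\|_{\mathcal H}=0$ almost everywhere. Then $W=0$ on $J\times I$ by \eqref{primitive}. Since $I$ is arbitrary, $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_line}]
Let $\mathcal E(t)=\int_\R\|w(x,t,\cdot)\|^2_{\mathcal H}\dd x$, which is bounded by Proposition~\ref{prop_family}(i). By \eqref{primitive}, $\|W(t)\|^2\leq16\,\mathcal E(t)$ for almost every $t$. Pair \eqref{weq} with $w$ and use \eqref{divform} for $\mu$. Since $\mu$ and $\partial_x\mu$ are bounded for $k\in\mathcal K$,
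$$
\frac12\frac d{dt}\|w\|^2+\|\partial_xw\|^2\leq C\big(\|w\|+\|W\|\big)\big(\|w\|+\|\partial_xw\|\big).
$$
Absorbing $\partial_xw$ and integrating in $t$ and $k$, we obtain $\mathcal E(t)\leq C\int_0^t\mathcal E(s)\dd s$. Gr\"onwall's inequality gives $\mathcal E=0$. Hence $W=0$ and $q_1=q_2$.
\end{proof}

\section{Determination at the inaccessible end}\label{sec_end}

\subsection{The heat flux}

We return to the fixed interval and show that \eqref{H1} implies \eqref{H2}.

\begin{lemma}\label{lem_flux}
Assume \eqref{H1}. Then $\partial_xu_1^f(0,\cdot)=\partial_xu_2^f(0,\cdot)$ whenever $f_0=0$.
\end{lemma}

\begin{proof}
Let $I=(t_0,t_1)\subset(0,T)$. Put $V(x,t)=q_1(|x|,t)$ on $(-1,1)\times I$ and $V=0$ elsewhere. By \eqref{Tk} and Lemma~\ref{lem_kato}, if $I$ is short enough, then the solutions $\psi$ for $V$ exist for all $k\in\C$ and $[\bt]\leq\pi/8$. It suffices to prove the lemma on such intervals. The functions
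$$
u_k(x,t)=\psi(x,t,k)-\psi(-x,t,k)
$$
belong to $\mathcal S(I)$ and satisfy $\dbar u_k=\bt(k)u_{\overline k}$. Moreover $u_0=0$, because $V$ and $g_0=G$ are even in $x$.

Fix $t\in I$, and set $w(k)=e^{-k^2t}\,\partial_x(\mathcal Cu_k)(0,t)$. As in Proposition~\ref{prop_family}, estimate \eqref{CL4} shows that $w$ is locally Lipschitz with $|\dbar w(k)|=|\bt(k)||w(\overline k)|$. For $x\geq0$ we have $|u_k|\leq4|e^{\varphi_{\pm k}}|$, where the sign is chosen so that $\operatorname{Re}(\pm k)\geq0$. At $x=0$, both signs give $\varphi_{\pm k}=k^2t$. Lemma~\ref{lem_growth} therefore shows that $w$ has admissible growth. By Lemma~\ref{lem_frequency}(b),
\begin{equation}\label{fluxk}
\partial_x(\mathcal Cu_k)(0,\cdot)=0\quad\text{on }I,\qquad k\in\C.
\end{equation}

We next show that the span of $\{u_k:k\in\R\}$ is dense in $\mathcal S(I)$ for the $L^2$ norm. Suppose that $F\in L^2((0,1)\times I)$ and $\int Fu_k\dd z=0$ for all real $k$. Extend $F$ by zero to $x>1$ and as an odd function to $x<0$. Let $\phi\in H^{2,1}(\R\times I)$ solve
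$$
(-\partial_t-\partial_x^2+V)\phi=F,\qquad\phi(t_1)=0.
$$
Then $\phi$ is odd in $x$, and $\phi$ and $\partial_x\phi$ have Gaussian decay as $|x|\to\infty$. For real $k$ we have $G_k=G$, so $\psi=e^{\varphi_k}$ at time $t_0$. Integration by parts gives
$$
0=\int_{\R\times I}F\psi\dd z=e^{k^2t_0}\int_\R\phi(x,t_0)e^{kx}\dd x,\qquad k\in\R.
$$
Hence $\phi(t_0)=0$. For $\sigma>0$, the function $\Phi(x)=\int_Ie^{-\sigma t}\phi(x,t)\dd t$ then solves $\Phi''+\sigma\Phi=0$ on $(1,\infty)$. It is square integrable, so it vanishes there. As $\sigma$ is arbitrary, $\phi=0$ for $x>1$.

Thus $\phi$ vanishes at $t=t_0$, at $t=t_1$ and at $x=0$, and it has zero Cauchy data at $x=1$. Another integration by parts gives $\int Fu\dd z=0$ for every $u\in\mathcal S(I)$. This proves the density.

By \eqref{CL2} and the trace theorem, \eqref{fluxk} extends to all $u\in\mathcal S(I)$. For $u=u_1^f$ we have $\mathcal Cu=u_2^f-u_1^f$, and the lemma follows.
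\end{proof}

\begin{proposition}\label{prop_fixed}
If $q_1,q_2\in L^\infty((0,1)\times(0,T))$ satisfy \eqref{H1}, then they satisfy \eqref{H2}, and consequently $q_1=q_2$.
\end{proposition}

\begin{proof}
For $g\in C_c^\infty([0,T))$, let $u_j^*$ solve $(-\partial_t-\partial_x^2+q_j)u_j^*=0$ with $u_j^*(T)=0$, $u_j^*(0,\cdot)=0$ and $u_j^*(1,\cdot)=g$. Green's formula reads
\begin{equation}\label{green}
\int_0^Tg\,\partial_xu_j^f(1,t)\dd t=\int_0^T\big(f_1\,\partial_xu_j^*(1,t)-f_0\,\partial_xu_j^*(0,t)\big)\dd t.
\end{equation}
Taking $f_0=0$ and using \eqref{H1}, we find $\partial_xu_1^*(1,\cdot)=\partial_xu_2^*(1,\cdot)$. In other words, the potentials $q_j(x,T-t)$ also satisfy \eqref{H1}. Lemma~\ref{lem_flux}, applied to them, gives $\partial_xu_1^*(0,\cdot)=\partial_xu_2^*(0,\cdot)$. So the right hand side of \eqref{green} is independent of $j$ for all $f$ and $g$. This is \eqref{H2}, and Proposition~\ref{prop_twoinputs} applies.
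\end{proof}

\subsection{The position}\label{sub_position}

We first record two changes of variables. If $U_\tau-U_{yy}-\beta U_y+pU=0$ with $\beta$ smooth, and
\begin{equation}\label{gauge}
U=e^\chi\widetilde u,\qquad\chi(y,\tau)=\frac12\int_y^1\beta(y',\tau)\dd y',
\end{equation}
then $P_{\widetilde q}\widetilde u=0$ with $\widetilde q=p+\chi_\tau+\beta_y/2+\beta^2/4$.

Next, consider $P_qu=0$ on $\ell(t)<x<r(t)$, where $\ell<r$ are smooth on $[0,T]$. Put
\begin{equation}\label{straighten}
L=r-\ell,\qquad y=\frac{x-\ell(t)}{L(t)},\qquad\tau=\int_0^tL(s)^{-2}\dd s.
\end{equation}
In the variables $(y,\tau)$, the equation has the form above with $\beta=L(\ell'+yL')$ and $p=L^2q$. Together, \eqref{straighten} and \eqref{gauge} give an equation $P_{\widetilde q}\widetilde u=0$ on $0<y<1$ with $\widetilde q$ bounded, and they preserve $L^2$ norms up to constants. We call this the \emph{straightened} equation.

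The proof below uses solutions singled out by the gaps in the Dirichlet spectrum, in the spirit of the Floquet bundles of Chow, Lu and Mallet-Paret \cite{CLM95}.

\begin{proposition}\label{prop_position}
If $\Lambda_{\ell_1,q_1}=\Lambda_{\ell_2,q_2}$, then $\ell_1=\ell_2$.
\end{proposition}

\begin{proof}
Choose any smooth $r>1$ on $[0,T]$. Extend $q_j$ by zero to $1<x<r(t)$, and impose zero Dirichlet conditions at $\ell_j(t)$ and $r(t)$. We call this the $j$th extended problem, and write $\tau_j(t)$ for its time variable in \eqref{straighten}. In the straightened variables, the region $x>1$ contains a fixed interval $J_0$. Thus \eqref{observ} and null controllability hold with observation and control in $x>1$.

Suppose that $u_1,u_2$ solve the two extended problems with zero initial values and a common $L^2$ source supported in $x>1$. We claim that
\begin{equation}\label{extagree}
u_1=u_2\quad\text{for }x>1.
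\end{equation}
The trace $u_1(1,\cdot)$ lies in $\{f\in H^{3/4}(0,T):f(0)=0\}$. The space $C_c^\infty((0,T])$ is dense there, and the solution of \eqref{ibvp} in $H^{2,1}$ depends continuously on such data \cite[Chapter~4]{LM72}. Hence the solution of \eqref{ibvp} for $(\ell_2,q_2)$ with input $u_1(1,\cdot)$ has the same Cauchy data as $u_1$ at $x=1$. Continued by $u_1$ to $x>1$, it solves the second extended problem. This proves \eqref{extagree}.

Let $\lambda_m=\pi^2(m+\frac12)^2$, and let $\Pi_m$ project onto the first $m$ Dirichlet eigenfunctions of $(0,1)$. Let $\widetilde u$ solve one of the straightened problems without source on $[\tau',\tau'']$. Apply \eqref{dichotomy} to $e^{\lambda_m\tau}\widetilde u$, with $\lambda=\lambda_m$ and $\nu=m$. For large $m$ the potential is absorbed, and for $\tau\in[\tau',\tau'']$ we get
\begin{equation}\label{gap}
e^{\lambda_m\tau}\|\widetilde u(\tau)\|\leq2e^{\lambda_m\tau'}\|(1-\Pi_m)\widetilde u(\tau')\|+2e^{\lambda_m\tau''}\|\Pi_m\widetilde u(\tau'')\|.
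\end{equation}

By a dimension count, the first straightened problem has a solution with
$$
\|\widetilde u(0)\|=1,\qquad\Pi_n\widetilde u(0)=\widetilde u(0),\qquad\Pi_{n-1}\widetilde u(\tau_1(T))=0.
$$
Using \eqref{gap} with $m=n-1$ on $[0,\tau_1(T)]$, and with $m=n$ on $[0,\tau]$, we obtain
$$
\tfrac12e^{-\lambda_n\tau}\leq\|\widetilde u(\tau)\|\leq2e^{-\lambda_{n-1}\tau}.
$$
Let $u_{1,n}$ be this solution in the original variables. Then $n^{-2}\log\|u_{1,n}(t)\|\to-\pi^2\tau_1(t)$ uniformly in $t$.

Fix $\delta>0$. By null controllability, there is a source supported in $\{x>1,\ t\leq\delta\}$ whose response from zero initial data equals $u_{1,n}$ for $t\geq\delta$. Let $u_{2,n}$ be the response of the second extended problem to this source. For $t>\delta$ and small $h>0$, \eqref{extagree}, \eqref{observ} and the energy inequality give
$$
\|u_{2,n}(t)\|\leq C_h\|u_{1,n}(t-h)\|,\qquad\|u_{1,n}(t+h)\|\leq C_h\|u_{2,n}(t)\|,
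$$
with $C_h$ independent of $n$. Letting $n\to\infty$ and then $h\to0$, we conclude that
\begin{equation}\label{rate}
n^{-2}\log\|u_{2,n}(t)\|\longrightarrow-\pi^2\tau_1(t),\qquad\delta<t<T.
\end{equation}

Let $\delta<t'<t''<T$, and choose $c>0$ such that $c\tau_2-\tau_1$ has the same value $\alpha$ at $t'$ and $t''$. Apply \eqref{gap} to the straightened form of $u_{2,n}$ with $m=\lfloor\sqrt c\,n\rfloor$. By \eqref{rate}, the limit $n\to\infty$ gives $c\tau_2-\tau_1\leq\alpha$ on $[t',t'']$. Exchanging the two problems replaces $c$ by $1/c$ and gives the opposite inequality. Hence $\tau_1'=c\tau_2'$ on $[t',t'']$.

Since $\delta,t',t''$ are arbitrary, $(r-\ell_1)/(r-\ell_2)$ is constant on $(0,T)$. Equivalently, $\ell_2-\ell_1$ is a constant multiple of $r-\ell_2$. This holds for every smooth $r>1$. Choosing two such functions for which the differences $r-\ell_2$ are linearly independent, we obtain $\ell_1=\ell_2$.
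\end{proof}

\section{Proofs of Theorems~\ref{thm_potential} and~\ref{thm_cond}}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{thm_potential}]
Proposition~\ref{prop_position} gives $\ell_1=\ell_2$. Straighten both equations with $r=1$. The change of variables and the multiplier $e^\chi$ are the same for $j=1,2$, and $\chi=0$ at $y=1$. The straightened potentials therefore satisfy \eqref{H1} on the time interval $(0,\tau(T))$. By Proposition~\ref{prop_fixed} they are equal. Since $\widetilde q_1-\widetilde q_2=L^2(q_1-q_2)$, we have $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cond}]
Given $\gamma$, introduce
$$
y=1-\int_x^1\gamma(x',t)^{-1/2}\dd x',\qquad\ell(t)=1-\int_0^1\gamma(x',t)^{-1/2}\dd x'.
$$
Let $x=X(y,t)$ be the inverse map, defined on $\overline{D_\ell}$, so that $X_y^2=\gamma(X,t)$. In terms of $U(y,t)=u(X(y,t),t)$, equation \eqref{cond_eq} becomes
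\begin{equation}\label{drift}
U_t-U_{yy}-\beta U_y=0,\qquad\beta=\frac{X_t+X_{yy}}{X_y}.
\end{equation}
The substitution \eqref{gauge} turns this into $P_q\widetilde u=0$ on $D_\ell$ with $q$ smooth, and
\begin{equation}\label{Nrel}
\mathcal N_\gamma f=\gamma(1,t)^{1/2}\big(\Lambda_{\ell,q}f-\tfrac12\beta(1,t)f\big).
\end{equation}

To identify the two boundary coefficients, we claim that for $g\in C_c^\infty((0,T])$,
\begin{equation}\label{symbol}
e^{-a^2t}\Lambda_{\ell,q}(e^{a^2t}g)-ag\longrightarrow0\quad\text{in }L^2(0,T)\text{ as }a\to+\infty.
\end{equation}
Let $\kappa(y)$ be smooth, equal to $1$ near $y=1$, and zero for $y\leq\max\ell$. Write the solution with input $e^{a^2t}g$ as $e^{a^2t}\big(\kappa(y)e^{a(y-1)}g(t)+\phi\big)$. Then $\phi$ has zero initial and Dirichlet data, and $(P_q+a^2)\phi=O(a^{-1/2})$ in $L^2(D_\ell)$. The energy inequality gives $a^2\|\phi\|_{L^2(D_\ell)}\leq Ca^{-1/2}$. Thus $P_q\phi\to0$ in $L^2$, so $\phi\to0$ in $H^{2,1}$, and \eqref{symbol} follows.

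Now suppose that $\mathcal N_{\gamma_1}=\mathcal N_{\gamma_2}$. Comparing the terms of order $a$ and $1$ in \eqref{Nrel} and \eqref{symbol}, we find
$$
\gamma_1(1,\cdot)=\gamma_2(1,\cdot),\qquad\beta_1(1,\cdot)=\beta_2(1,\cdot).
$$
Hence $\Lambda_{\ell_1,q_1}=\Lambda_{\ell_2,q_2}$. Theorem~\ref{thm_potential} gives $\ell_1=\ell_2=:\ell$ and $q_1=q_2=:q$.

We finish with the classical unique continuation property for parabolic equations \cite{SS87}: a smooth function on $\overline{D_\ell}$ that satisfies $|\phi_t\pm\phi_{yy}|\leq C(|\phi|+|\phi_y|)$ and has zero Cauchy data on $y=1$ vanishes identically. Since $U=1$ solves \eqref{drift}, both functions $e^{-\chi_j}$ solve $P_q\phi=0$. Their Cauchy data on $y=1$ are $(1,\beta_j(1,\cdot)/2)$, which agree. So $\chi_1=\chi_2$, and $\beta_1=\beta_2=:\beta$.

By \eqref{drift}, both $X_j$ then solve $X_t+X_{yy}-\beta X_y=0$. Their Cauchy data on $y=1$ are $(1,\gamma_j(1,\cdot)^{1/2})$, which also agree. Hence $X_1=X_2$, and the identity $\gamma_j(X_j,t)=(\partial_yX_j)^2$ gives $\gamma_1=\gamma_2$.
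\end{proof}

\end{document}
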